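\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ps}{\mathsf{p}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\CH}{\mathrm{CH}}

\begin{document}

\title{Integral motives of generalized Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

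\begin{abstract}
We decompose the Chow motive of the generalized Kummer variety $K^{[n]}$ of an abelian surface $A$, with coefficients in an arbitrary subring of $\Q$. The decomposition is the finest one compatible with the Hilbert--Chow morphism, and it becomes Xu's formula once $n!$ is inverted. Inverting $n$ alone suffices to express the motive through Hilbert schemes of points on $A$. With integer coefficients, Xu's summands are the graded pieces of a filtration. As a first application, Xu's formula holds over exactly those rings in which $n!$ is invertible. As a second, for $\End(A)=\Z$ and every $m$, we find all rings over which the motive of $K^{[n]}$ is generated by those of $A,A^{[2]},\ldots,A^{[m]}$.
\end{abstract}
\maketitle

\section{Introduction}

Generalized Kummer varieties form one of Beauville's two series of hyperk\"ahler varieties \cite{Bea83}. Their Chow motives with rational coefficients are completely known. We determine what remains of this description when denominators are restricted or forbidden.

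Fix a complex abelian surface $A$ and an integer $n\geq2$. Write $\pi:A^{[n]}\to A^{(n)}$ for the Hilbert--Chow morphism, and $K^{[n]}\subset A^{[n]}$, $K^{(n)}\subset A^{(n)}$ for the fibres of the sum maps over the origin $o$. Let $P(n)$ denote the set of partitions of $n$. A partition $\lambda=1^{a_1}2^{a_2}\cdots$ has length $\ell_\lambda=\sum a_k$, and $e(\lambda)$ denotes the greatest common divisor of its parts. It determines three varieties
$$A^\lambda=\prod_kA^{a_k},\qquad A^{(\lambda)}=\prod_kA^{(a_k)},\qquad A^{[\lambda]}=\prod_kA^{[a_k]}.$$
Map each of them to $A$ by adding up all points, those of the $k$-th factor being counted $k/e(\lambda)$ times. Call the fibres over $\tau$ respectively $K^\lambda_\tau$, $K^{(\lambda)}_\tau$ and $K^{[\lambda]}_\tau$. The first is isomorphic to $A^{\ell_\lambda-1}$, the second is its quotient by $\fS_\lambda=\prod\fS_{a_k}$, and the third is a smooth projective resolution of the second. Xu \cite{Xu15} proved that with rational coefficients
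\begin{equation}\label{xu}
h(K^{[n]})\cong\bigoplus_{\lambda\in P(n)}\ \bigoplus_{\tau\in A[e(\lambda)]}h(K^{(\lambda)}_\tau)\otimes\LL^{n-\ell_\lambda},
\end{equation}
where $\LL$ is the Lefschetz motive; see also \cite{GS93,dCM04}.

Later work on these motives also uses rational coefficients. Fu, Tian and Vial \cite{FTV19} determined the product on \eqref{xu}, and the homological motives of deformations of $K^{[n]}$ are treated in \cite{FF26,WW26}. Integral results on $K^{[n]}$, such as those of \cite{KM18,HV25} and \cite[Appendix A]{FHL26}, concern its cohomology. For Hilbert schemes, Totaro \cite[Theorem 4.1]{To20} showed that the integral motive is a sum of Tate motives when that of the surface is.

Our main result allows any coefficient ring $R\subseteq\Q$. Let $P_R(n)$ be the set of partitions of $n$ whose parts are invertible in $R$. In Section 2 we define, by an explicit projector with coefficients in $R$, a direct summand $\ft(K^{[\lambda]}_\tau)$ of $h(K^{[\lambda]}_\tau)$. It equals $h(K^{(\lambda)}_\tau)$ whenever $|\fS_\lambda|$ is invertible in $R$.

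\begin{theorem}\label{thmA}
For every subring $R\subseteq\Q$, there is a canonical isomorphism of Chow motives with coefficients in $R$
$$h(K^{[n]})\cong\bigoplus_{\lambda\in P_R(n)}\ \bigoplus_{\tau\in A[e(\lambda)]}\ft(K^{[\lambda]}_\tau)\otimes\LL^{n-\ell_\lambda}.$$
No summand can be split further by idempotent cycles on $K^{[n]}\times_{K^{(n)}}K^{[n]}$ with coefficients in $R$.
\end{theorem}

If $n!$ is invertible in $R$, this is \eqref{xu}. The main step in the proof is an integrality criterion. It transfers Cartier's decomposition of the big Witt vectors from symmetric functions to algebraic cycles. If only $n$ is inverted, we obtain a formula without projectors.

\begin{corollary}\label{corB}
With coefficients in $\Z[1/n]$, there is an isomorphism of Chow motives
$$h(A\times K^{[n]})\cong\bigoplus_{\tau\in A[n]}h(A^{[n/|\tau|]})\otimes\LL^{n-n/|\tau|},$$
where $|\tau|$ is the order of $\tau$.
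\end{corollary}

For $R=\Z$, Theorem \ref{thmA} says that nothing splits off over $K^{(n)}$. Formula \eqref{xu} nevertheless survives up to extensions in Voevodsky's category $\DM(\C,\Z)$, where singular varieties have motives.

\begin{theorem}\label{thmC}
In $\DM(\C,\Z)$ there is a sequence of morphisms $0=M_{-1}\to M_0\to\cdots\to M_{n-1}=h(K^{[n]})$ with
$$\operatorname{Cone}(M_{i-1}\to M_i)\cong\bigoplus_{\substack{\lambda\in P(n)\\ \ell_\lambda=n-i}}\ \bigoplus_{\tau\in A[e(\lambda)]}h(K^{(\lambda)}_\tau)\otimes\LL^{i}.$$
\end{theorem}

Our two applications show that the denominators above are optimal. The first concerns \eqref{xu} itself and holds for every abelian surface.

\begin{theorem}\label{thmD}
The two sides of \eqref{xu} are isomorphic in $\DM(\C,R)$ if and only if $n!$ is invertible in $R$.
\end{theorem}

Xu deduced from \eqref{xu} that the rational motive of $K^{[n]}$ is generated by that of $A$. The second application is the integral form of this statement. Let $\mathcal C_m(R)$ consist of the direct summands of finite sums of Tate twists of motives $h(A^{[b_1]}\times\cdots\times A^{[b_r]})$ with all $b_i\leq m$, with coefficients in $R$.

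\begin{theorem}\label{thmE}
Let $m\geq1$. If $n$ and all prime powers $q$ with $m<q<n$ are invertible in $R$, then $h(K^{[n]})$ belongs to $\mathcal C_m(R)$. The converse holds when $\End(A)=\Z$.
\end{theorem}

So for such $A$, the motive of $K^{[n]}$ is generated by $A$ exactly when $n!$ is inverted, and by the Hilbert schemes of $A$ exactly when $n$ is inverted.

The earlier work closest to our method is that of Braden and Mautner \cite{BM22}. Over any coefficient field, they compute the morphisms between the Hilbert--Chow sheaves of products of Hilbert schemes of $\C^2$, and they identify the endomorphism algebra of a single such sheaf with the character ring of $\fS_n$. They also point out that one could work with Nakajima's operators if denominators were controlled. When all weights are $1$, our Proposition \ref{integrality} is a counterpart of their result for cycles. Other weights are needed to identify the summands. The link between curves and symmetric functions is due to Grojnowski and Nakajima \cite[Chapter 9]{Na99}. The filtration in Theorem \ref{thmC} is modelled on the Artin truncation of Ayoub and Zucker \cite{AZ12}.

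\emph{Convention}: The base field is $\C$, and motives are cohomological. A positive integer is \emph{regular} if it is invertible in $R$, and \emph{typical} if none of its prime factors is. Every positive integer is uniquely a regular one times a typical one. A partition is typical if all its parts are. We put $z_\nu=|\fS_\nu|\prod_j\nu_j$.

\section{The motive of $K^{[n]}$ with restricted denominators}

We first set up a category of cycles in which identities can be checked rationally. The decomposition is Theorem \ref{main} and the filtration is Theorem \ref{filtration}.

\subsection{Weighted products of Hilbert schemes}

A \emph{weighted product} of weight $n$ is a variety $X=\prod_{i\in I}A^{[a_i]}$ together with positive integers $k_i$ such that $\sum k_ia_i=n$. It maps to $A^{(n)}$ by $(\xi_i)\mapsto\sum k_i\pi(\xi_i)$. Put $d(X)=\sum a_i=\frac12\dim X$.

Let $F_b$ be the punctual Hilbert scheme of length $b$. It is irreducible of dimension $b-1$, and its general point is curvilinear \cite{Br77}. Consider a cycle $\sum_{s=1}^\ell\nu_sx_s$ with distinct points $x_s$. The fibre of $X$ over it is a disjoint union of products of varieties $F_b$. Each product has dimension at most $d(X)-\ell$, with equality exactly when every $x_s$ occurs in only one factor of $X$.

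If $X'$ also has weight $n$, it follows that $X\times_{A^{(n)}}X'$ has dimension at most $d(X)+d(X')$. Its components $Z_{\mathbf t}$ of that dimension are indexed by multisets
$$\mathbf t=\{(\nu_s,i_s,i'_s)\}_{1\leq s\leq\ell}.$$
A general point of $Z_{\mathbf t}$ lies over a cycle $\sum\nu_sx_s$, and $x_s$ occurs only in the factor $i_s$ of $X$ and the factor $i'_s$ of $X'$.

Let $\Cor(X,X')$ be the free abelian group on these components. It is the Chow group of the fibre product in dimension $d(X)+d(X')$. Refined intersection products \cite[Chapter 8]{Fu98} therefore make weighted products, and their finite disjoint unions, into a category. The groups of morphisms are torsion free, so an identity holds with coefficients in $R$ as soon as it holds over $\Q$.

For $\nu\in P(a)$, give the factors of $A^\nu=A^{\ell_\nu}$ the weights $\nu_j$. The group $\Cor(A^\nu,A^{[a]})$ has a single generator $\Gamma^\nu$, the incidence cycle $\{\pi(\xi)=\sum\nu_jx_j\}$. De Cataldo and Migliorini \cite[\S\S5--6]{dCM02} proved, for any smooth projective surface, the identities of cycles
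\begin{equation}\label{dcm}
\begin{aligned}
{}^t\Gamma^\mu\circ\Gamma^\nu&=\delta_{\mu\nu}(-1)^{a-\ell_\nu}\Big(\prod_j\nu_j\Big)\sum_{\sigma\in\fS_\nu}\sigma,\\
\Delta_{A^{[a]}}&=\sum_{\nu\in P(a)}\Delta_\nu,\qquad \Delta_\nu:=\frac{(-1)^{a-\ell_\nu}}{z_\nu}\,\Gamma^\nu\circ{}^t\Gamma^\nu.
\end{aligned}
\end{equation}

To pass to Kummer varieties, let $X_o$ be the fibre of $X\to A^{(n)}\to A$ over $o$. Translation gives an \'etale $A[n]$-cover $\rho:A\times X_o\to X$, which is the base change of $X$ along multiplication by $n$ on $A$. In particular $X_o$ is smooth. Every $Z\in\Cor(X,X')$ is translation invariant, so its base change is $\Delta_A\times Z_o$ for a cycle $Z_o$ on $X_o\times_{K^{(n)}}X'_o$. Composition commutes with \'etale base change. We thus have two functors to integral Chow motives,
\begin{equation}\label{functors}
X\longmapsto h(X)\otimes\LL^{n-d(X)},\qquad X\longmapsto h(X_o)\otimes\LL^{n-d(X)}.
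\end{equation}
The morphisms $Z_o$ commute with translations by $A[n]$.

We shall test cycles against curves. Let $\Lambda=\bigoplus\Lambda_a$ be the ring of symmetric functions over $\Z$. We use its monomial basis $\mathsf m_\mu$, the power sums $\ps_j$, and the complete functions $\mathsf h_a=\sum_{\nu\in P(a)}\ps_\nu/z_\nu$. We have $\ps_\nu=\sum_\mu N_{\nu\mu}\mathsf m_\mu$, where $N_{\nu\mu}$ counts the maps $f:\{1,\ldots,\ell_\nu\}\to\{1,\ldots,\ell_\mu\}$ with $\sum_{f(j)=r}\nu_j=\mu_r$ for all $r$.

Let $C$ be a smooth connected closed curve in a complex surface $B$. The subset $\pi^{-1}(C^{(a)})$ of $B^{[a]}$ has pure dimension $a$. Its components $L^\mu C$, for $\mu\in P(a)$, are the closures of the loci where the multiplicities are $\mu$. The following is the formula of Grojnowski and Nakajima, with a local proof.

\begin{lemma}\label{curves}
In the Borel--Moore homology of $\pi^{-1}(C^{(a)})$,
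$$\Gamma^\nu_*[C^{\ell_\nu}]=\sum_\mu N_{\nu\mu}[L^\mu C].$$
\end{lemma}
\begin{proof}
We compute the multiplicity at a general point of $L^\mu C$. The points of $C^{\ell_\nu}$ with the same cycle are indexed by the maps $f$ above. Near each of them, $\Gamma^\nu$ is a product over the points of the support. It therefore suffices to show that the multiplicity is $1$ for $\mu=(a)$.

Choose coordinates with $C=\{y=0\}$. Near a general point of $L^{(a)}C$, subschemes have ideals $(F(y),x-G(y))$, with $F$ monic of degree $a$ and $\deg G<a$. There $\Gamma^\nu$ is given by $F=\prod(y-y_j)^{\nu_j}$ and $x_j=G(y_j)$. It is smooth, with the $y_j$ and the coefficients of $G$ as coordinates. The equations $y_j=0$ cut it transversally, and the intersection maps isomorphically onto $\{F=y^a\}=L^{(a)}C$.
\end{proof}

Now choose disjoint coordinate bidiscs $B_1,\ldots,B_\ell\subset A$, with discs $C_s=\{y=0\}\subset B_s$. For a weighted product $X$, let $\mathcal L(X)$ be the top Borel--Moore homology of the locus of points of $X$ supported on $\bigcup C_s$. Convolution \cite[\S2.7]{CG97} makes $\mathcal L$ a functor on our category. The group $\mathcal L(X)$ is free on products of the classes $[L^\mu C_s]$. We identify $[L^\mu C_s]$ with $\mathsf m_\mu$, using one copy of $\Lambda$ for each factor of $X$ and each $s$. Lemma \ref{curves} then says that $\Gamma^\nu_*[C_s^{\ell_\nu}]=\ps_\nu$.

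\subsection{Explicit decompositions}

Let $I$ be a set with weights $k_i$, each weight occurring finitely often. Let $X_I$ be the disjoint union of all weighted products of weight $n$ indexed by $I$. Write $\ps_{i,j}$ for the $j$-th power sum in the $i$-th factor of $\Lambda^{\otimes I}$, and call $(i,j)$ a \emph{letter} of weight $k_ij$. A word $w=((i_1,j_1),\ldots,(i_r,j_r))$ of total weight $n$ defines a morphism $\Gamma^w:A^r\to X_I$, the incidence cycle
$$\pi(\xi_i)=\sum_{t:\,i_t=i}j_tx_t\qquad(i\in I).$$
It is a product of cycles $\Gamma^\nu$.

A \emph{substitution} is an algebra homomorphism $\varphi:\Lambda_\Q^{\otimes I}\to\Lambda_\Q^{\otimes I'}$ of the form $\varphi(\ps_v)=\sum_{v'}c(v,v')\ps_{v'}$, where $v'$ runs over the letters with the same weight as $v$. By \eqref{dcm}, a rational morphism out of $X_I$ is determined by its composites with the $\Gamma^w$. These may be prescribed freely, subject to compatibility with permutations of words. Hence there is a unique $[\varphi]\in\Cor(X_I,X_{I'})_\Q$ with
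$$[\varphi]\circ\Gamma^{(v_1,\ldots,v_r)}=\sum_{v'_1,\ldots,v'_r}c(v_1,v'_1)\cdots c(v_r,v'_r)\,\Gamma^{(v'_1,\ldots,v'_r)},$$
and $[\varphi'\circ\varphi]=[\varphi']\circ[\varphi]$. Let $\psi^p$ be the Adams operation $\ps_{i,j}\mapsto\ps_{i,pj}$.

\begin{proposition}\label{integrality}
Suppose that all $c(v,v')$ lie in $R$, and that $\varphi$ commutes with $\psi^p$ for every prime $p$ not invertible in $R$. Then the cycle $[\varphi]$ has coefficients in $R$.
\end{proposition}
\begin{proof}
We use Dwork's lemma \cite[Lemma 1.1]{He15} in the following form. Let $S$ be a torsion-free ring with a lift $\phi_p$ of Frobenius for each prime $p$ not invertible in $S$. If $s_1,s_2,\ldots\in S$ satisfy $s_{pj}=\phi_p(s_j)$ for all such $p$, then $\ps_j\mapsto s_j$ defines a homomorphism $\Lambda\to S$. Since $\psi^p$ lifts Frobenius, we get $\varphi(\Lambda_R^{\otimes I})\subseteq\Lambda_R^{\otimes I'}$.

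Take any collection of $\ell$ bidiscs. The classes $\Gamma^w_*[C_{s_1}\times\cdots\times C_{s_r}]$ are the products of power sums, by Lemma \ref{curves}. So $[\varphi]$ acts on $\mathcal L(X_I)_\Q$ as $\varphi^{\otimes\ell}$, and it maps $\mathcal L(X_I)_R$ into $\mathcal L(X_{I'})_R$.

Fix components $X\subset X_I$ and $X'\subset X_{I'}$, and write the corresponding part of $[\varphi]$ as $\sum c_{\mathbf t}Z_{\mathbf t}$. Let $Z$ be the sum of the terms with $c_{\mathbf t}\notin R$. Then $Z$ too maps $\mathcal L(X)_R$ into $\mathcal L(X')_R$. Suppose that $Z\neq0$. Choose $\mathbf t=\{(\nu_s,i_s,i'_s)\}_{1\leq s\leq\ell}$ occurring in $Z$ with $\ell$ maximal, and use $\ell$ bidiscs. Put $b_s=\nu_s/k_{i_s}$ and $b'_s=\nu_s/k_{i'_s}$. Consider the open sets
$$V=\prod_sB_s^{[b_s]}\subset X,\qquad V'=\prod_sB_s^{[b'_s]}\subset X',$$
where the subscheme of $B_s$ is placed in the factor $i_s$, respectively $i'_s$.

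A point of $V\times V'$ has support in every $B_s$. By maximality of $\ell$, the only component of $Z$ meeting $V\times V'$ is therefore $Z_{\mathbf t}$. On $V\times V'$ it is the product over $s$ of the loci of pairs of punctual subschemes of $B_s$ with equal support. The $s$-th locus is the cycle $\Gamma^{(b'_s)}\circ{}^t\Gamma^{(b_s)}$. By \eqref{dcm} and Lemma \ref{curves}, it sends $\mathsf h_{b_s}$ to $\pm\ps_{b'_s}=\pm\mathsf m_{(b'_s)}$. Thus $\pm c_{\mathbf t}$ is the coefficient of a basis vector in $Z_*(\bigotimes_s\mathsf h_{b_s})$. This gives $c_{\mathbf t}\in R$, a contradiction.
\end{proof}

Apply this first to the substitution $\varepsilon:\Lambda_\Q\to\Lambda_\Q$ that fixes $\ps_j$ for typical $j$ and kills the other power sums. We find that the projector
$$\varepsilon_a=\sum_{\nu\in P(a)\ \mathrm{typical}}\Delta_\nu$$
on $A^{[a]}$ has coefficients in $R$. Put $\varepsilon_\lambda=\prod_k\varepsilon_{a_k}$, and regard $A^{[\lambda]}$ as a weighted product whose $k$-th factor has weight $k$. Then $(A^{[\lambda]})_o$ is the disjoint union of the $K^{[\lambda]}_\tau$ with $\tau\in A[e(\lambda)]$. The projector $(\varepsilon_\lambda)_o$ respects this union, because $\varepsilon_\lambda$ is supported over $A^{(\lambda)}$. We define
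$$\ft(A^{[\lambda]})=(A^{[\lambda]},\varepsilon_\lambda),\qquad \ft(K^{[\lambda]}_\tau)=(K^{[\lambda]}_\tau,(\varepsilon_\lambda)_o).$$
If $|\fS_\lambda|$ is regular, the only typical partition of $a_k$ is $1^{a_k}$. In that case \eqref{dcm} gives $\ft(K^{[\lambda]}_\tau)\cong h(K^\lambda_\tau)^{\fS_\lambda}=h(K^{(\lambda)}_\tau)$.

\begin{theorem}\label{main}
With coefficients in $R$, there are canonical isomorphisms
\begin{align}
h(A^{[n]})&\cong\bigoplus_{\lambda\in P_R(n)}\ft(A^{[\lambda]})\otimes\LL^{n-\ell_\lambda},\label{hilb}\\
h(K^{[n]})&\cong\bigoplus_{\lambda\in P_R(n)}\ \bigoplus_{\tau\in A[e(\lambda)]}\ft(K^{[\lambda]}_\tau)\otimes\LL^{n-\ell_\lambda}.\label{kum}
\end{align}
Let $E$ be the ring of $(2n-2)$-cycles on $K^{[n]}\times_{K^{(n)}}K^{[n]}$. The projectors onto the summands of \eqref{kum} are the primitive idempotents of $E_R$.
\end{theorem}
\begin{proof}
Let $I$ be the set of regular integers, with $k$ of weight $k$. Then $X_I=\coprod_{\lambda\in P_R(n)}A^{[\lambda]}$. Define substitutions $\Phi:\Lambda_\Q^{\otimes I}\to\Lambda_\Q$ and $\Psi:\Lambda_\Q\to\Lambda_\Q^{\otimes I}$ by
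$$\Phi(\ps_{k,q})=\ps_{kq},\qquad\Psi(\ps_{kq})=\ps_{k,q}\qquad(k\text{ regular, }q\text{ typical}),$$
and $\Phi(\ps_{k,j})=0$ for $j$ not typical. Both satisfy the hypotheses of Proposition \ref{integrality}. Moreover $\Phi\Psi=\mathrm{id}$ and $\Psi\Phi=\varepsilon^{\otimes I}$. Applying the functors \eqref{functors} to $[\Phi]$ and $[\Psi]$ gives \eqref{hilb} and \eqref{kum}.

The variety $K^{(n)}$ has one irreducible stratum for each pair $(\nu,\tau)$ with $\nu\in P(n)$ and $\tau\in A[e(\nu)]$, and the rank of $E$ is the number of strata. By \eqref{dcm}, the components $K^\nu_\tau$ define as many nonzero orthogonal idempotents $\Delta_{\nu,\tau}\in E_\Q$; these are the projectors of \eqref{xu}. Hence an idempotent of $E_R$ has the form $\phi=\sum\phi(\nu,\tau)\Delta_{\nu,\tau}$, with coefficients in $\{0,1\}$. We claim that $\phi$ is determined by its coefficients with $\nu\in P_R(n)$. If \eqref{kum} has $N$ summands, then $E_R$ has at most $2^N$ idempotents, and the last assertion follows.

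Let $z=\sum\nu_sx_s$ lie in the stratum $(\nu,\tau)$, and take small bidiscs $B_s$ around the points $x_s$. The \'etale map $A\times K^{(n)}\to A^{(n)}$ identifies $\prod B_s^{(\nu_s)}$ with a neighbourhood of $(o,z)$. So $\Delta_A\times\phi$ acts by convolution on the part $\bigotimes_s\Lambda_{\nu_s}\otimes R$ of $\mathcal L(A^{[n]})_R$.

Take partitions $\mu^s\in P(\nu_s)$, with union $\mu$. The connected set $\prod_sB_s^{\ell_{\mu^s}}$ lifts into a single component $A\times K^\mu_{\tau'}$. Hence $\bigotimes\ps_{\mu^s}$ is an eigenvector with eigenvalue $\phi(\mu,\tau')$. Regard these eigenvalues as a class function $\chi$ on $\prod\fS_{\nu_s}$. Its Frobenius characteristic is the image of $\bigotimes\mathsf h_{\nu_s}$, so $\chi$ is an $R$-linear combination of characters. The characters of this group are integer valued, and therefore $\chi(g^p)\equiv\chi(g)\pmod{pR}$ for every prime $p$. Since $\chi$ takes values in $\{0,1\}$, we get $\chi(g^q)=\chi(g)$ for all typical $q$.

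Let $g$ be a product of long cycles, one in each factor, and let $q$ be the typical part of its order. Then $\chi(g)=\phi(\nu,\tau)$, while the cycle type of $g^q$ lies in $P_R(n)$. This proves the claim.
\end{proof}

To simplify the summands when $n$ is invertible, we need two lemmas.

\begin{lemma}\label{factor}
With coefficients in $R$, the morphism $\varepsilon_a$ factors through the disjoint union of the products $X_\mu=\prod_iA^{[\mu_i]}$. Here $\mu$ runs over the typical partitions of $a$, and all weights are $1$.
\end{lemma}
\begin{proof}
By Proposition \ref{integrality}, the substitutions $\ps_j\mapsto\sum_i\ps_{i,j}$ and $\ps_{i,j}\mapsto\ps_j$ give integral morphisms $A^{[a]}\to X_\mu\to A^{[a]}$. Their composite $c_\mu$ satisfies $c_\mu\circ\Gamma^\nu=N_{\nu\mu}\Gamma^\nu$. It suffices to show that the elements $\varepsilon_ac_\mu$ generate the unit ideal of $D=\varepsilon_a\Cor(A^{[a]},A^{[a]})_R$.

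The action on the $\Gamma^\nu$ embeds $D$ in $\prod_{\nu\text{ typical}}R$, which is finite over $D$. So every maximal ideal of $D$ is the preimage of a maximal ideal of $R$ under the projection to some factor $\nu$. If $R=\Q$, take $\mu=\nu$; then $N_{\nu\mu}\neq0$. Otherwise the maximal ideal is $pR$ with $p$ typical. Starting from $\nu$, replace $p$ equal parts by their sum as long as possible. The result $\mu$ is typical, and $\ps_\nu\equiv\ps_\mu\pmod p$. Thus $N_{\nu\mu}\equiv N_{\mu\mu}=|\fS_\mu|\not\equiv0\pmod p$. In either case $\varepsilon_ac_\mu$ lies outside the maximal ideal.
\end{proof}

\begin{lemma}\label{translation}
Let an abelian variety $G$ act on a smooth projective variety $Y$. A point $g\in G$ of regular order $r$ acts trivially on $h(Y)$ with coefficients in $R$.
\end{lemma}
\begin{proof}
Zero-cycles of degree $0$ form a nilpotent ideal of $\CH_0(G)$ for the Pontryagin product \cite{Bl76}. So the idempotent $[o]-\frac1r\sum_{j=0}^{r-1}[jg]$ vanishes in $\CH_0(G)_R$. Translating by $g$ gives $[g]=[o]$. The graphs of $g$ and $o$ on $Y$ then have the same class.
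\end{proof}

\begin{corollary}\label{invertn}
Suppose that $n$ is invertible in $R$. Then
$$h(A)\otimes\ft(K^{[\lambda]}_\tau)\cong\ft(A^{[\lambda]})$$
for all $\lambda\in P_R(n)$ and $\tau\in A[e(\lambda)]$, and the formula of Corollary \ref{corB} holds with coefficients in $R$.
\end{corollary}
\begin{proof}
After dividing $\lambda$ and $n$ by $e(\lambda)$ and translating, we may assume that $e(\lambda)=1$ and $\tau=o$. Pull-back by $\rho$ identifies $\ft(A^{[\lambda]})$ with the $A[n]$-invariant part of $h(A)\otimes\ft(K^{[\lambda]}_o)$. The action on $h(A)$ is trivial by Lemma \ref{translation}. It remains to treat the second factor.

By Lemma \ref{factor}, $\varepsilon_\lambda$ factors through weighted products $X=\prod_{i=1}^rA^{[q_i]}$ in which the $q_i$ are typical and the set of weights $k_i$ is the set of parts of $\lambda$. The greatest common divisor of the $k_iq_i$ divides $n$, so it is regular. It then divides every $k_i$, and so equals $1$. Hence
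$$G=\Big\{(x_i)\in A^r:\ \sum k_iq_ix_i=o\Big\}$$
is an abelian variety. It acts on $X_o$ and contains the diagonal copy of $A[n]$. By Lemma \ref{translation}, $A[n]$ acts trivially on $h(X_o)$. Since the factorization is equivariant, it acts trivially on $\ft(K^{[\lambda]}_o)$. This proves the first assertion.

By \eqref{kum}, $h(A\times K^{[n]})$ is now the sum of the $\ft(A^{[\lambda]})\otimes\LL^{n-\ell_\lambda}$ over all pairs $(\lambda,\tau)$. A point $\tau\in A[n]$ of order $d$ occurs exactly with the partitions $\lambda=d\mu$, where $\mu\in P_R(n/d)$. For these, $\ft(A^{[\lambda]})=\ft(A^{[\mu]})$ and $\ell_\lambda=\ell_\mu$. By \eqref{hilb}, the terms attached to $\tau$ add up to $h(A^{[n/d]})\otimes\LL^{n-n/d}$.
\end{proof}

\begin{remark}
Take $n=6$ and $R=\Z_{(2)}$. The partitions in \eqref{kum} are $1^6$, $1^33$, $(5,1)$ and $3^2$. The last two contribute $h(A)\otimes\LL^4$ and $81$ copies of $h(K^{[2]})\otimes\LL^4$. Thus the full motive of the Kummer K3 surface splits off, although $2$ divides $n$.
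\end{remark}

\subsection{The filtration over $\Z$}

For a separated $\C$-scheme $S$ of finite type, let $\DM(S)$ be the category of cdh-motives with integer coefficients of Cisinski and D\'eglise \cite{CD15}. These categories have the six operations, with base change and localization triangles. Over $\C$ one recovers Voevodsky's category. We put $h(Y)=a_*\one$ for $a:Y\to\operatorname{Spec}\C$, and $\LL=\one(-1)[-2]$.

Borel--Moore motivic homology in bidegree $(2d,d)$ is $\CH_d$. The group $\Hom_{\DM(S)}(\one,\one(j)[m])$ vanishes for $j<0$ and equals $H^m_{\mathrm{cdh}}(S,\Z)$ for $j=0$. The latter vanishes for $m<0$, and for all $m\neq0$ if $S$ is smooth.

Let $\mathcal A(S)$ be the smallest class of objects that is closed under extensions and under $[1]$, and contains $f_!\one$ for every \'etale $f:V\to S$. It is stable under pull-back.

\begin{lemma}\label{artin}
\textup{(i)} $\mathcal A(S)$ contains $f_!\one$ for every quasi-finite $f:Y\to S$.

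\textup{(ii)} For $N,N'\in\mathcal A(S)$ and $j<0$, we have $\Hom(N,N'(j)[m])=0$ for all $m$.

\textup{(iii)} Let $g:T\to S$ be finite, let a finite group $G$ act on $T$ over $S$, and let $\bar g:T/G\to S$ be the induced map. For $N\in\mathcal A(S)$, every $G$-invariant morphism $N\to g_*\one$ factors through $\bar g_*\one$.
\end{lemma}
\begin{proof}
(i) By localization and noetherian induction, we may replace $Y$ by a nonempty reduced open subset. We may then assume that $f$ is unramified and, after shrinking again, that $Y$ is closed in an \'etale $S$-scheme $V$. So $f_!\one$ is the cone of a map between the objects attached to $V\setminus Y$ and $V$.

(ii) We may assume that $N$ and $N'$ come from \'etale schemes $V$ and $V'$. Compactifying $V'$ and using localization, we may replace $N'$ by $g_*\one$ with $g:T\to S$ proper. The group in question is then motivic cohomology of $V\times_ST$ in negative weight.

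(iii) Once $|G|$ is inverted, $\bar g_*\one$ is the invariant part of $g_*\one$. This can be checked on smooth strata over which the reductions of $g$ and $\bar g$ are \'etale, where it is a statement about permutation modules. Let $Q$ be the cone of $\bar g_*\one\to g_*\one$. As $N$ is compact, the composite $N\to Q$ is torsion.

It now suffices to show that $\Hom(N,Q)$ is torsion free. This follows if $\Hom(N,(Q/r)[m])=0$ for all $r\geq1$ and $m<0$. That condition on $N$ is stable under extensions and under $[1]$. For the object attached to an \'etale scheme $V$, it amounts to the injectivity of
$$H^0(V\times_S(T/G),\Z/r)\longrightarrow H^0(V\times_ST,\Z/r),$$
which holds because $T\to T/G$ is surjective.
\end{proof}

By (ii), the triangulated subcategories generated by the classes $\mathcal A(S)(-i)$, for $i\in\Z$, are semiorthogonal. Each object $M$ of the triangulated category that they generate thus has a functorial finite filtration $W_iM\to M$, with $i$-th graded piece $\gr_iM$ in the subcategory generated by $\mathcal A(S)(-i)$. The functors $W_i$ and $\gr_i$ are triangulated and commute with pull-back.

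\begin{theorem}\label{filtration}
The object $\mathcal M=\pi_*\one$ of $\DM(A^{(n)})$ has such a filtration, and
$$\gr_i\mathcal M\cong\bigoplus_{\lambda\in P(n),\ \ell_\lambda=n-i}\bar g_{\lambda*}\one(-i)[-2i],$$
where $\bar g_\lambda:A^{(\lambda)}\to A^{(n)}$ is the natural finite map.
\end{theorem}

Theorem \ref{thmC} follows by restricting to $K^{(n)}$ and pushing forward to a point.

\begin{proof}
Let $U_\nu\subset A^\nu$ be the locus of distinct points. By translation, the reduced preimage under $\pi$ of the stratum $U_\nu/\fS_\nu$ is $(U_\nu\times\prod F_{\nu_j})/\fS_\nu$. The variety $F_a$ is paved by $|P(a)|$ affine spaces \cite{ES87}. Each $\fS_\nu$-orbit of product cells gives a vector bundle over a finite \'etale cover of the stratum. Hence $\mathcal M=\pi_!\one$ is an iterated extension of objects $f_!\one(-c)[-2c]$ with $f$ quasi-finite. By Lemma \ref{artin}(i), the filtration exists and $N_i:=(\gr_i\mathcal M)(i)[2i]$ lies in $\mathcal A(A^{(n)})$.

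Let $\ell_\lambda=n-i$, and let $g_\lambda:A^\lambda\to A^{(n)}$ be the natural map. Since $A^\lambda$ is smooth and $\pi$ is proper, adjunction gives
$$\Hom(\mathcal M,g_{\lambda*}\one(-i)[-2i])=\CH_{n+\ell_\lambda}(A^{[n]}\times_{A^{(n)}}A^\lambda).$$
Apply $\gr_i$ to the morphism ${}^t\Gamma^\lambda$. The result is $\fS_\lambda$-invariant, so by Lemma \ref{artin}(iii) it lifts to a morphism $u_\lambda:N_i\to\bar g_{\lambda*}\one$. We show that $u=(u_\lambda)_{\ell_\lambda=n-i}$ is an isomorphism.

By localization, this can be checked on each stratum. There the source and target are sums of objects $f_*\one$ with $f$ finite \'etale; extensions of such objects split because the stratum is smooth. Morphisms between them are maps of permutation lattices of the fundamental group. So it suffices to check invertibility at one closed point $z=\sum\nu_sx_s$ of the stratum.

The fibre of $N_i$ at $z$ is dual to $H_{2i}(\prod F_{\nu_s},\Z)$. The points of $\coprod_\lambda A^{(\lambda)}$ over $z$ are the tuples of partitions $\mu^s\in P(\nu_s)$. The transpose of $u$ sends such a tuple to the refined fibre of $\Gamma^\lambda$ over a corresponding point of $A^\lambda$. This is the class $\prod_s\gamma_{\mu^s}$, where
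$$\gamma_\mu=\Gamma^\mu_*[(x,\ldots,x)]\in H_{2(a-\ell_\mu)}(F_a,\Z)\qquad(\mu\in P(a)).$$

It remains to see that the $\gamma_\mu$ form a basis of $H_*(F_a,\Z)$, which is free of rank $|P(a)|$. These classes depend only on the germ of the surface, so we may work on $\mathbb P^2$. Qin and Wang \cite{QW05} proved that the classes $z_\mu^{-1}\Gamma^\mu_*[(\mathbb P^2)^{\ell_\mu}]$ on $(\mathbb P^2)^{[a]}$ are integral. By \eqref{dcm}, their pairings with the $\gamma_{\mu'}$ are $\pm\delta_{\mu\mu'}$. Hence the $\gamma_\mu$ span a direct summand of full rank.
\end{proof}

\section{Two applications}

We now determine the coefficient rings for Xu's formula and for generation by Hilbert schemes. The first obstruction comes from the divisibility of a stratum, and the second from the Hodge group of $A$.

\subsection{The denominators in Xu's formula}

\begin{lemma}\label{divisible}
Let $p\leq n$ be a prime, and let $Z\subset A^{[n]}$ be the closure of the locus with multiplicities $\lambda=(p,1^{n-p})$. The class of $Z_o=Z\cap K^{[n]}$ is divisible by $p$ in $H^*(K^{[n]},\Z)$.
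\end{lemma}
\begin{proof}
Lehn's formula \cite[Theorem 4.6]{Le99} for the tautological bundle $\mathcal O^{[p]}$ gives
$$\Gamma^{(p)}_*[A]=\pm p\,c_{p-1}(\mathcal O^{[p]})$$
in rational cohomology. The substitution $\ps_{i,j}\mapsto\ps_j$ gives an integral correspondence from $A^{[p]}\times A^{[n-p]}$ to $A^{[n]}$. It sends $\Gamma^{(p)}_*[A]\times[A^{[n-p]}]$ to $\frac1{(n-p)!}\Gamma^\lambda_*[A^\lambda]=[Z]$. Since $H^*(A^{[n]},\Z)$ is torsion free \cite{Ma07,To20}, the class $[Z]$ is divisible by $p$. It restricts to $[Z_o]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
If $n!$ is invertible, \eqref{kum} is \eqref{xu}. Conversely, suppose that the two sides of \eqref{xu} are isomorphic and that a prime $p\leq n$ is not invertible in $R$.

We use the Betti realization with coefficients in $\mathbb F_p$. Write $W_i$ and $\gr_i$ for the restrictions of $W_i\mathcal M$ and $\gr_i\mathcal M$ to $K^{(n)}$. For $T\subset K^{(n)}$ locally closed, let $H^*_c(T,-)$ be the realization of the direct image with compact support from $T$ to a point. By our assumption and Theorem \ref{filtration},
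$$\dim H^*(K^{[n]},\mathbb F_p)=\sum_i\dim H_c^*(K^{(n)},\gr_i).$$
So all connecting maps of the filtration vanish, and the maps $H_c^*(K^{(n)},W_i)\to H_c^*(K^{(n)},\gr_i)$ are surjective.

Take $\lambda=(p,1^{n-p})$ and $i=p-1$. Let $T\subset K^{(n)}$ be the locus with multiplicities $\lambda$, and put $t=2\dim T+2i=2\dim Z_o$. Choose $y\in H_c^t(K^{(n)},W_i)$ that maps to the class of a smooth point of $K^{(\lambda)}_o$, and to zero in all other summands of $\gr_i$.

The group $H_c^t(\overline T\setminus T,W_i)$ vanishes for dimension reasons. So $y|_{\overline T}$ comes from a class $y'\in H^t_c(T,W_i)$. Over $T$ the fibres of $\pi$ are irreducible of dimension $i$. There $W_i=\mathcal M$, and $W_i\to\gr_i$ is integration along the fibres. Thus $y'$ is a class in $H^t_c(\pi^{-1}(T),\mathbb F_p)$ whose integral along the fibres is the class of one point of $T$. The image of $y$ in $H^t(K^{[n]},\mathbb F_p)$ therefore has degree $1$ on $Z_o$. This contradicts Lemma \ref{divisible}.
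\end{proof}

\subsection{Generation by Hilbert schemes}

Suppose that $\End(A)=\Z$. The Hodge group of $A$ is then the full symplectic group of a polarization \cite{MZ99}. By \eqref{dcm} and \eqref{xu}, it acts on the rational cohomology of $K^{[n]}$, of the $A^{[a]}$, and of their products. All algebraic correspondences commute with this action.

Choose a basis $e_1,f_1,e_2,f_2$ of $H_1(A,\Z)$ such that $\langle e_1,f_1\rangle$ and $\langle e_2,f_2\rangle$ are orthogonal for the polarization. For $u\in\Z$, the Hodge group contains the element
$$g_u:\quad e_1\mapsto ue_1+f_1,\quad f_1\mapsto-e_1,\quad e_2\mapsto e_2,\quad f_2\mapsto f_2.$$

The translation-invariant complex structures on the oriented real torus $A$ form a connected manifold. Over it, the Douady spaces of points and the Kummer manifolds form smooth proper families. The cycles $\Gamma^\nu$, the cover $\rho$ and the action of $A[n]$ extend to these families, so they commute with parallel transport.

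\begin{lemma}\label{hilbpoly}
In a basis of $H^*(A^{[a]},\Z)$, the matrix entries of $g_u$ are integer combinations of the polynomials $\binom uj$ with $0\leq j\leq a$.
\end{lemma}
\begin{proof}
On $H^*(A,\Q)$ the entries of $g_u$ have degree at most $1$ in $u$. By \eqref{dcm}, they have degree at most $a$ on $H^*(A^{[a]},\Q)$.

The map $g_u$ is also an isomorphism from $A$ to the same oriented torus with another complex structure. Composing it with parallel transport gives an automorphism of $H^*(A^{[a]},\Z)$ that commutes with the $\Gamma^\nu$. By \eqref{dcm}, this automorphism is the action of $g_u$ through the Hodge group. So the entries are integer-valued polynomials of degree at most $a$.
\end{proof}

\begin{lemma}\label{kumpoly}
There are classes $P,P'\in H^{2n-2}(K^{[n]},\Z)$ such that
$$\int_{K^{[n]}}g_uP\cdot P'=\frac{(u-1)(u-2)\cdots(u-n+1)}{n!}.$$
\end{lemma}
\begin{proof}
Let $C$ and $C'$ be the real subtori spanned by $e_1,e_2$ and by $f_1,f_2$, oriented so that $[C]\cdot[C']=1$. Then $g_u[C]\cdot[C']=u$. Deform $A$ to a complex structure in which it is the product of elliptic curves $C\times C'$. There, let $P$ and $P'$ be the classes of the projective spaces $C^{(n)}\cap K^{[n]}$ and $C'^{(n)}\cap K^{[n]}$. Transport $P$, $P'$, $[C^{(n)}]$ and $[C'^{(n)}]$ back to $A$.

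We have $C^{(n)}=L^{(1^n)}C$ and $\mathsf m_{(1^n)}=\sum_\nu(-1)^{n-\ell_\nu}\ps_\nu/z_\nu$. By Lemma \ref{curves},
$$[C^{(n)}]=\sum_{\nu\in P(n)}\frac{(-1)^{n-\ell_\nu}}{z_\nu}\,\Gamma^\nu_*[C^{\ell_\nu}],$$
and likewise for $C'$. Now \eqref{dcm} gives
\begin{equation}\label{binomial}
\int_{A^{[n]}}g_u[C^{(n)}]\cdot[C'^{(n)}]=\sum_{\nu\in P(n)}\frac{(-1)^{n-\ell_\nu}}{z_\nu}\,u^{\ell_\nu}=\binom un.
\end{equation}

Let $\overline P$ and $\overline{P'}$ be the averages of $P$ and $P'$ under $A[n]=C[n]\oplus C'[n]$. The group $C[n]$ fixes $P$, the group $C'[n]$ fixes $P'$, and both commute with $g_u$. Hence $\int g_uP\cdot P'=\int g_u\overline P\cdot\overline{P'}$.

The preimage of $C^{(n)}$ under $\rho$ consists of the $n^2$ translates of $C\times(C^{(n)}\cap K^{[n]})$ by $A[n]$. So $\rho^*[C^{(n)}]=n^2[C]\times\overline P$, and likewise for $C'$. Since $\rho$ has degree $n^4$, equation \eqref{binomial} becomes
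$$n^4\binom un=n^4u\int_{K^{[n]}}g_uP\cdot P'.$$
The integral is a polynomial in $u$, so we may divide by $n^4u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
Assume first that $n$ and all prime powers $q$ with $m<q<n$ are invertible, with $A$ arbitrary. The elements $r\in R$ such that $r\cdot\mathrm{id}_{h(K^{[n]})}$ factors through an object of $\mathcal C_m(R)$ form an ideal. Its formation commutes with localization, so we may assume that $R$ is $\Q$ or $\Z_{(p)}$.

The motive $h(K^{[n]})$ is a summand of $h(A\times K^{[n]})$. By Corollary \ref{invertn} and Lemma \ref{factor}, the latter is a summand of a sum of Tate twists of products of motives $h(A^{[q]})$, with $q\leq n$ typical. Such a $q$ is $1$ or a power of $p$, so the hypothesis forces $q\leq m$. Hence $h(K^{[n]})\in\mathcal C_m(R)$.

Conversely, let $\End(A)=\Z$ and $h(K^{[n]})\in\mathcal C_m(R)$. Modulo torsion, $H^*(K^{[n]},R)$ is then a direct summand of a sum of tensor products of lattices $H^*(A^{[a]},R)$ with $a\leq m$. The inclusion and the projection are algebraic, so they commute with every $g_u$. By Lemmas \ref{hilbpoly} and \ref{kumpoly},
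$$f(u):=\frac{(u-1)\cdots(u-n+1)}{n!}\ \in\ R\left[\binom u1,\ldots,\binom um\right].$$
In particular $f(0)=\pm1/n$ lies in $R$.

Finally, let $q$ be a power of a prime $p$ with $m<q<n$. Since $(1+t)^q\equiv1+t^q\pmod p$, we have $\binom{u+q}j\equiv\binom uj\pmod p$ for all integers $u$ and all $j<q$. Therefore
$$\frac1n=f(n)-f(n-q)\in pR,$$
and $p$ is invertible in $R$.
\end{proof}

\end{document}
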